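\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\DeclareMathOperator{\Pf}{Pf}

\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\title{Finding maximum stable sets of claw-free graphs in parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a maximum stable set of a claw-free graph be found in polylogarithmic time by polynomially many processors with access to random bits? For line graphs this is the maximum matching problem, where a positive answer was given in the 1980s by Karp, Upfal and Wigderson and by Mulmuley, Vazirani and Vazirani. We give a positive answer for all claw-free graphs, by means of a deterministic parallel reduction to a single instance of weighted matching. The answer remains positive for fork-free graphs and for stable sets of prescribed weight. For maximum stable sets in fork-free graphs without odd holes, no randomness is needed.
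\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{claw-free} if none of its vertices has three pairwise non-adjacent neighbours. Given such a graph with non-negative integer weights on its vertices, we wish to find a stable set of maximum weight, and to do so quickly in parallel. Weights are called \emph{small} if they are bounded by a polynomial in the number of vertices. Here is our main theorem.

\begin{theorem}\label{thm:main}
For small weights, the problem of finding a maximum weight stable set in a claw-free graph is in $\RNC$ and in quasi-$\NC$. It is in $\NC$ if and only if the problem of finding a maximum weight matching, for small weights, is in $\NC$.
\end{theorem}

\noindent
Every line graph is claw-free, and the stable sets of the line graph of $F$ are the matchings of $F$. So Theorem~\ref{thm:main} generalises the randomised parallel matching algorithms of Karp, Upfal and Wigderson~\cite{KUW86} and of Mulmuley, Vazirani and Vazirani~\cite{MVV87}, as well as the deterministic algorithm of Svensson and Tarnawski~\cite{SvTa17}.

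In sequential computation, the passage from matchings to stable sets of claw-free graphs is well understood. The polynomial-time algorithm of Edmonds~\cite{Edm65} was carried over to claw-free graphs in 1980 by Minty~\cite{Min80} and Sbihi~\cite{Sbi80}, see also~\cite{NaTa01,LoPl86}. Following the structure theory of Chudnovsky and Seymour~\cite{ChSe05}, faster algorithms based on decomposition were found by Oriolo, Pietropaoli and Stauffer~\cite{OPS08}, by Faenza, Oriolo and Stauffer~\cite{FOS14} and by Nobili and Sassano~\cite{NoSa15}.

Much less was known in parallel. Chrobak, Naor and Novick~\cite{CNN89} showed that a perfect matching \emph{of} a claw-free graph can be found in $\NC$. An inclusion-wise \emph{maximal} stable set can be found in $\NC$ in any graph~\cite{KaWi85,Lub86}, and in a claw-free graph it has at least half the maximum size. As far as we know, however, it has remained open whether the problem solved by Minty and Sbihi lies in $\RNC$, even with unit weights.

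We need a decomposition of claw-free graphs all of whose steps can be made at once. To state it, we use three small graphs. The \emph{net} consists of a triangle $a_1a_2a_3$ and three pendant edges $a_1b_1$, $a_2b_2$, $a_3b_3$. The \emph{long net} has three further pendant edges $b_1c_1$, $b_2c_2$, $b_3c_3$. The \emph{capped net} is the net together with a vertex $a_4$ adjacent to exactly $a_1$, $a_2$ and $a_3$. In each case $\{a_1,a_2,a_3\}$ is the \emph{central triangle}. We call a graph \emph{thin} if it is claw-free and has no induced long net or capped net.

Given a family $\KK$ of cliques of a graph $G$, let $G_\KK$ be obtained from $G$ by deleting every edge whose two ends lie in a common member of $\KK$. The \emph{pieces} of $(G,\KK)$ are the vertex sets of the components of $G_\KK$. Theorem~\ref{thm:main} rests on the next three statements.

\begin{theorem}\label{thm:decomposition}
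Given a claw-free graph $G$, one can find in $\NC$ a family $\KK$ of cliques such that $G\setminus\bigcup\KK$ is thin and every piece of $(G,\KK)$ meets at most two members of $\KK$.
\end{theorem}

\begin{theorem}\label{thm:thin}
In a thin graph, no stable set contains nine vertices that lie at the same finite distance from a given vertex.
\end{theorem}

\begin{theorem}\label{thm:reduction}
Given a claw-free graph $G=(V,E)$ with weights $w$ written in binary, one can construct in $\NC$ a graph $F$ with edge weights in $\{0,\dots,w(V)\}$ such that any maximum weight matching of $F$ can be converted in $\NC$ into a maximum weight stable set of $G$.
\end{theorem}

Theorem~\ref{thm:decomposition} is a close relative of the decompositions in~\cite{FOS14,NoSa15}, and it borrows from them. The idea of cutting along cliques that contain the triangle of a net comes from~\cite{LoPl86,FOS14}. Our compatibility condition on pairs of cliques appears in~\cite{NoSa15}, as does the device of attaching a new vertex where a cut has been made. We show that, if thin graphs are accepted as the basic class, then \emph{every} maximal compatible family of suitable cliques gives a decomposition. Such a family is found by one maximal stable set computation. The proof is short and uses no structure theorem. The triangle by which we replace a piece in the proof of Theorem~\ref{thm:reduction} is standard, cf.~\cite{OPS08,FOS14}.

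The method gives more. The \emph{fork} is the graph obtained from $K_{1,3}$ by subdividing one edge, so that claw-free graphs are fork-free. Lozin and Milani\v{c}~\cite{LoMi08} gave a sequential polynomial-time algorithm for weighted stable sets in fork-free graphs. We combine their structural result with Theorem~\ref{thm:reduction}.

\begin{theorem}\label{thm:fork}
Theorem~\ref{thm:main} remains true with ``fork-free'' in place of ``claw-free''.
\end{theorem}

Whether matching in general graphs lies in $\NC$ is a well-known open problem, but the bipartite case was recently settled by Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26}. We extend their result from line graphs of bipartite graphs to a class that contains all claw-free perfect graphs. An \emph{odd hole} is an induced cycle of odd length at least five.

\begin{theorem}\label{thm:oddhole}
For small weights, the problem of finding a maximum weight stable set in a fork-free graph with no odd hole is in $\NC$.
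\end{theorem}

\noindent
For sequential approximate counting, the same class was reduced to bipartite matchings by Dyer, Jerrum, M\"uller and Vu\v{s}kovi\'c~\cite{DJMV21}.

Lastly, Milani\v{c} and Monnot~\cite{MiMo07} studied the problem of finding a stable set of exactly a given weight. For line graphs this contains the exact matching problem, which is in $\RNC$~\cite{MVV87}. They gave deterministic pseudo-polynomial algorithms for several subclasses of the fork-free graphs. With randomness we can treat the whole class.

\begin{theorem}\label{thm:exact}
Given a fork-free graph with small weights and an integer $W$, one can find in $\RNC$ a stable set of weight exactly $W$, if there is one.
\end{theorem}

\subsection{Plan of the paper}

The remainder of this section fixes notation and records two easy lemmas. Theorems~\ref{thm:decomposition}, \ref{thm:thin} and~\ref{thm:reduction} are proved in Sections~\ref{sec:decomposition}, \ref{sec:thin} and~\ref{sec:reduction}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Sections~\ref{sec:fork}, \ref{sec:oddhole} and~\ref{sec:exact} contain the proofs of Theorems~\ref{thm:fork}, \ref{thm:oddhole} and~\ref{thm:exact}.

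\subsection{Notation and preliminaries}

Graphs are finite and simple unless we call them multigraphs. For a graph $G=(V,E)$ we write $n=|V|$. The open and closed neighbourhoods of a vertex $v$ are $N_G(v)$ and $N_G[v]$, and $N_G[X]=\bigcup_{v\in X}N_G[v]$. The subscript is omitted when the graph is clear. We write $G[X]$ for the subgraph induced by $X$, and $G\setminus X$ for $G[V\setminus X]$. We say that $(v;x,y,z)$ is a \emph{claw} if $x,y,z$ are distinct, pairwise non-adjacent neighbours of $v$. For weights $w$ we put $w(X)=\sum_{v\in X}w(v)$.

A task is in $\NC$ if a deterministic parallel machine performs it in polylogarithmic time with polynomially many processors. For $\RNC$ we allow random bits and failure with probability at most $1/2$. For quasi-$\NC$ the machine is deterministic but may have $2^{(\log n)^{O(1)}}$ processors. Components, blocks, distances, and arithmetic on integers, polynomials and matrices can all be computed in $\NC$, cf.~\cite{JaJ92}. So can a maximal stable set of an arbitrary graph~\cite{KaWi85,Lub86}.

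The first lemma is a familiar observation; see e.g.~\cite{JKP19} for the case $j=1$.

\begin{lemma}\label{lem:children}
Let $G$ be claw-free and let $L_j$ be the set of vertices at distance $j$ from a fixed vertex. If $j\ge1$ and $u\in L_j$, then $N(u)\cap L_{j+1}$ is a clique.
\end{lemma}
\begin{proof}
Two non-adjacent neighbours of $u$ in $L_{j+1}$ and a neighbour of $u$ in $L_{j-1}$ would give a claw.
\end{proof}

The second lemma is our means of finding long nets.

\begin{lemma}\label{lem:connector}
Let $H$ be obtained from a connected graph with vertex set $Q$ by attaching pendant paths $q_ib_ic_i$, $i\in\{1,2,3\}$, at three distinct vertices $q_1,q_2,q_3\in Q$. If $H$ is claw-free, then it has an induced long net whose central triangle lies in $Q$.
\end{lemma}
\begin{proof}
Let $P$ be a shortest path from $c_1$ to $c_2$. It avoids $q_3$, since otherwise $b_3$ and the two neighbours of $q_3$ on $P$ would give a claw. Hence neither $b_3$ nor $c_3$ has a neighbour on $P$. Let $R$ be a shortest path from $c_3$ to a vertex $z$ having a neighbour on $P$. Then $R$ is disjoint from $P$, only its last vertex has neighbours on $P$, and $z\in Q\setminus\{q_1,q_2\}$. The neighbours of $z$ on $P$ therefore lie in $Q$.

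These neighbours are pairwise adjacent, as otherwise two of them and the predecessor of $z$ on $R$ would give a claw. If there were only one, it would be the centre of a claw. So they are two consecutive vertices $p,p'$ of $P$. Now $V(P)\cup V(R)$ induces the triangle $pp'z$ with three pendant paths, ending at $c_1$, $c_2$ and $c_3$. As the triangle lies in $Q$, each of these paths has at least two edges.
\end{proof}

\section{Claw-free graphs to thin graphs}\label{sec:decomposition}

This section contains the proof of Theorem~\ref{thm:decomposition}.

As in~\cite{ChSe07}, a clique $K$ is \emph{simplicial} if $N(v)\setminus K$ is a clique for every $v\in K$. For a triangle $T$ of $G$, put $K_G(T)=\bigcap_{a\in T}N_G[a]$. A \emph{junction} of $G$ is a simplicial clique that equals $K_G(T)$ for some triangle $T$. There are at most $\binom n3$ junctions, and each is a maximal clique. Two distinct junctions $K$ and $K'$ are \emph{compatible} if
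\begin{align*}
N[v]=K\cup K'\qquad\text{for every } v\in K\cap K'.
\end{align*}

We first show that a claw-free graph that is not thin has a junction.

\begin{lemma}\label{lem:junction}
If $T$ is the central triangle of an induced long net or capped net in a claw-free graph $G$, then $K_G(T)$ is a junction.
\end{lemma}
\begin{proof}
Label the net as in Section~\ref{sec:intro} and write $K=K_G(T)$. Then $T\subseteq K$ and $b_1,b_2,b_3\notin K$. For $\{i,j,k\}=\{1,2,3\}$ we have the following two facts.
\begin{itemize}
\item[(a)] If $u\notin T$ is adjacent to $a_i$ but not to $a_j$, then $u\in N[b_i]$. Otherwise $(a_i;u,a_j,b_i)$ is a claw.
\item[(b)] No $v\in K$ is adjacent to both $b_i$ and $b_j$. Otherwise $v\notin T$ and $(v;b_i,b_j,a_k)$ is a claw.
\end{itemize}

Suppose that $u,v\in K$ are distinct and non-adjacent. Then $u,v\notin T$. Since $(a_i;u,v,b_i)$ is not a claw, each of $b_1,b_2,b_3$ is adjacent to $u$ or $v$, contrary to~(b). So $K$ is a clique.

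Now suppose that some $v\in K$ has two non-adjacent neighbours $x,y\notin K$. Each $a_i\in T$ is adjacent to $x$ or $y$: this is clear if $a_i=v$, and otherwise holds because $(v;a_i,x,y)$ is not a claw. By symmetry we may take $x$ adjacent to $a_1$ and $a_2$. As $x\notin K$, it is not adjacent to $a_3$, so $y$ is. By~(a), $x$ is adjacent to $b_1$ and $b_2$. Since $(x;v,b_1,b_2)$ is not a claw, we may assume, exchanging the indices $1$ and $2$ if necessary, that $v$ is adjacent to $b_1$. By~(b), $v$ is adjacent to neither $b_2$ nor $b_3$. In particular $v\notin\{a_2,a_3\}$.

If $y$ were adjacent to $a_2$, then it would not be adjacent to $a_1$, and by~(a) we would have the claw $(y;v,b_2,b_3)$. So $y$ is not adjacent to $a_2$. We have $y\ne b_1$ because $y$ is adjacent to $a_3$. Since $(v;b_1,a_2,y)$ is not a claw, $y$ is adjacent to $b_1$. Thus $y\ne b_3$, and (a) shows that $y$ is adjacent to $b_3$.

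Suppose the net is capped. Then $a_4\in K$, and $a_4\neq v$ because $a_4$ is not adjacent to $b_1$. Since neither $(x;a_4,b_1,b_2)$ nor $(y;a_4,b_1,b_3)$ is a claw, $a_4$ is adjacent to neither $x$ nor $y$. But then $(v;x,y,a_4)$ is a claw.

Suppose the net is long. Then $c_1\notin\{v,x,y\}$, as $c_1$ has no neighbour in $T$. None of $(x;c_1,a_1,b_2)$, $(b_1;x,y,c_1)$ and $(y;v,b_3,c_1)$ is a claw. This shows in turn that $c_1$ is not adjacent to $x$, that it is adjacent to $y$, and that it is adjacent to $v$. But then $(v;c_1,x,a_3)$ is a claw.

Both cases are impossible, so $K$ is simplicial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Let $\KK$ be an inclusion-wise maximal family of pairwise compatible junctions of $G$. To find one in $\NC$, test all triangles in parallel, form the graph on the junctions in which incompatible pairs are adjacent, and compute a maximal stable set of that graph. We show that $\KK$ has the required properties.

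\begin{claim}\label{clm:two}
Every vertex lies in at most two members of $\KK$. A vertex that lies in two forms a piece by itself.
\end{claim}
\begin{proof}
Suppose that $v$ lies in three members. Any two of them have union $N[v]$, so each vertex of $N[v]$ is in at least two of the three. Any two vertices of $N[v]$ then lie in a common member, so $N[v]$ is a clique. As junctions are maximal cliques, all three members equal $N[v]$, a contradiction. The second statement is immediate from compatibility.
\end{proof}

Pieces with one vertex therefore need no further attention. Fix a piece $C$ with at least two vertices. Each $v\in C$ lies in at most one member of $\KK$. If it lies in none, then $N_G(v)\subseteq C$. If it lies in $K$, then $N_G(v)\setminus K\subseteq C$.

Form a graph $H$ from $G[C]$ as follows. For each $K\in\KK$ that meets $C$, add two adjacent new vertices $b_K$ and $c_K$, and join $b_K$ to all of $K\cap C$. Then $H$ is claw-free. Indeed, a vertex of $C\setminus\bigcup\KK$ has the same neighbourhood as in $G$. The neighbourhood of $v\in K\cap C$ is covered by the two cliques $(K\cap C)\cup\{b_K\}$ and $N_G(v)\setminus K$. The neighbourhood of each new vertex is also covered by two cliques.

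\begin{claim}\label{clm:nonet}
No triangle of $G_\KK[C]$ is the central triangle of an induced long net or capped net of $H$.
\end{claim}
\begin{proof}
Suppose that $T$ is such a triangle. By Lemma~\ref{lem:junction}, $K_0=K_H(T)$ is a simplicial clique of $H$. No member of $\KK$ contains two vertices of $T$, so $K_0$ contains no new vertex. If a vertex $u\notin C$ were adjacent in $G$ to all of $T$, then the three edges from $u$ to $T$ would lie in three distinct members of $\KK$, contrary to Claim~\ref{clm:two}. Hence $K_0=K_G(T)$.

Let $v\in K_0$. If $v\notin\bigcup\KK$, then $N_G(v)\setminus K_0=N_H(v)\setminus K_0$ is a clique. If $v\in K\in\KK$, then the clique $N_H(v)\setminus K_0$ contains $b_K$, so all of its vertices in $C$ lie in $K$. The neighbours of $v$ in $G$ outside $C$ also lie in $K$. Thus $N_G[v]=K\cup K_0$, and again $N_G(v)\setminus K_0$ is a clique.

So $K_0$ is a junction of $G$. It is not in $\KK$, because it contains $T$, and it is compatible with every member of $\KK$. This contradicts the maximality of $\KK$.
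\end{proof}

An induced long net or capped net of $G\setminus\bigcup\KK$ would have all its edges in $G_\KK$, and so would lie within one piece. Claim~\ref{clm:nonet} for that piece excludes this. Hence $G\setminus\bigcup\KK$ is thin.

Finally, suppose that $C$ meets at least three members of $\KK$. Choose $Q\subseteq C$ inclusion-wise minimal such that $G_\KK[Q]$ is connected and $Q$ meets at least three members. Call the vertices of $Q\cap\bigcup\KK$ \emph{terminals}.

\begin{claim}\label{clm:terminal}
No terminal is a cutvertex of $G_\KK[Q]$.
\end{claim}
\begin{proof}
Otherwise choose a terminal cutvertex $u$ and the vertex set $D$ of a component of $G_\KK[Q\setminus\{u\}]$, with $|D|$ least over all such choices. Let $K$ be the member of $\KK$ containing $u$. Let $x\in D$ and $y\in Q\setminus D$ be neighbours of $u$ in $G_\KK$. Neither lies in $K$, so they are adjacent in $G$ because $K$ is simplicial. They are not adjacent in $G_\KK$, so they lie in a common member of $\KK$.

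Thus $x$ is a terminal, and $Q\setminus\{x\}$ meets the same members as $Q$. By the minimality of $Q$, the vertex $x$ is a cutvertex of $G_\KK[Q]$. Since $G_\KK[Q\setminus D]$ is connected, some component of $G_\KK[Q\setminus\{x\}]$ lies within $D\setminus\{x\}$. This contradicts the choice of $u$ and $D$.
\end{proof}

By Claim~\ref{clm:terminal} and minimality, deleting any terminal from $Q$ leaves a set that meets at most two members. It follows that $Q$ meets exactly three members $K_1,K_2,K_3$, and meets each $K_i$ in a single vertex $q_i$. These three vertices are distinct, and $G[Q]=G_\KK[Q]$. Apply Lemma~\ref{lem:connector} to the subgraph of $H$ induced by $Q$ and the six vertices $b_{K_i}$, $c_{K_i}$. We obtain an induced long net of $H$ whose central triangle is a triangle of $G_\KK[C]$, contrary to Claim~\ref{clm:nonet}.
\end{proof}

\section{Thin graphs}\label{sec:thin}

Here we prove Theorem~\ref{thm:thin} and draw its algorithmic consequence.

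\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $L_j$ be the set of vertices at distance $j$ from the given vertex. Neither $L_0$ nor $L_1$ contains a stable set of size three. Suppose that $S\subseteq L_j$ is a stable set of size nine, so that $j\ge2$. For each vertex of $S$ choose a neighbour in $L_{j-1}$, its \emph{parent}. By Lemma~\ref{lem:children}, each parent has exactly one neighbour in $S$, its \emph{child}. In particular there are nine parents. The Ramsey number $R(4,3)$ is $9$, so four parents are pairwise adjacent or three are pairwise non-adjacent.

In the first case, the four parents and the children of three of them induce a capped net.

In the second case, call the three parents $b_1,b_2,b_3$ and their children $c_1,c_2,c_3$. Now $j\ge3$. Choose a neighbour $q_i\in L_{j-2}$ of each $b_i$. By Lemma~\ref{lem:children} again, $q_i$ is not adjacent to $b_k$ for $k\ne i$. The set $Q=L_0\cup\dots\cup L_{j-3}\cup\{q_1,q_2,q_3\}$ induces a connected graph, and adding the vertices $b_i$ and $c_i$ attaches three pendant paths $q_ib_ic_i$ to it. Lemma~\ref{lem:connector} gives an induced long net.

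In either case the graph is not thin.
\end{proof}

It is convenient to treat optimisation and enumeration together. Given an element $x_v$ of a commutative semiring for each vertex $v$, put
\begin{align*}
x^S=\prod_{v\in S}x_v\qquad\text{and}\qquad Z(G)=\sum_{S\text{ stable in }G}x^S.
\end{align*}
We use only two semirings. The first is $\mathbb Z\cup\{-\infty\}$, with $\max$ as its addition, $+$ as its multiplication and integers written in binary. There, with $x_v=w(v)$, the value $Z(G)$ is the maximum weight of a stable set. The second is $\mathbb Z[y]$, with polynomials given by their full lists of coefficients.

\begin{lemma}\label{lem:thinalg}
If $G$ is thin, then $Z(G)$ can be computed in $\NC$ in either semiring.
\end{lemma}
\begin{proof}
Choose a root in each component, and list the distance layers of the components one component after another. This gives a partition $V_1,\dots,V_t$ of $V$ in which every edge lies within a part or between consecutive parts. By Theorem~\ref{thm:thin}, each part has $O(n^8)$ stable subsets, and these can be listed in $\NC$.

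Put $V_0=V_{t+1}=\emptyset$. For $1\le i\le t+1$, let $M_i$ be the matrix with rows indexed by the stable sets $S\subseteq V_{i-1}$ and columns by the stable sets $S'\subseteq V_i$. Its $(S,S')$ entry is $x^{S'}$ if $S\cup S'$ is stable, and is the zero of the semiring otherwise. The product $M_1\cdots M_{t+1}$ has the single entry $Z(G)$. Multiplying in pairs computes it in $O(\log n)$ rounds, and all intermediate entries have polynomial size.
\end{proof}

\section{Stable sets to matchings}\label{sec:reduction}

We now prove Theorem~\ref{thm:reduction}.

Let $G$ be claw-free and let $\KK$ be given by Theorem~\ref{thm:decomposition}. For a piece $C$, let $\KK_C$ be the set of members of $\KK$ that meet $C$, so that $|\KK_C|\le2$. The \emph{type} of a subset of $C$ is the set of members of $\KK$ that it meets. For $J\subseteq\KK_C$, let $Z(C,J)$ be the sum of $x^S$ over the stable sets $S$ of $G[C]$ of type $J$.

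\begin{lemma}\label{lem:piece}
All the values $Z(C,J)$ can be computed in $\NC$ in either semiring. One can also find in $\NC$ a heaviest stable set of $G[C]$ of each type that occurs.
\end{lemma}
\begin{proof}
Write $U=\bigcup\KK$. We have
\begin{align*}
Z(C,J)=\sum_X x^X\cdot Z\big(G[C\setminus(U\cup N[X])]\big),
\end{align*}
where $X$ runs over the stable subsets of $C\cap U$ of type $J$. Each such $X$ has at most two vertices. The graphs on the right are thin, so Lemma~\ref{lem:thinalg} applies.

For the second statement, number the vertices $v_1,\dots,v_n$ and use the weights $2^nw(v_i)+2^{i-1}$. The last $n$ binary digits of the optimum then describe an optimal set.
\end{proof}

Define a multigraph $F$ whose vertices are the members of $\KK$ together with one new vertex $d_C$ for each piece $C$. For each piece $C$ and each non-empty $J\subseteq\KK_C$ there is an edge $e(C,J)$. It joins $K$ to $d_C$ if $J=\{K\}$, and it joins $K$ to $K'$ if $J=\{K,K'\}$.

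The edges that come from one piece pairwise meet, so a matching $M$ of $F$ contains at most one of them. Put $J_C(M)=J$ if $e(C,J)\in M$, and $J_C(M)=\emptyset$ if $M$ has no edge from $C$.

\begin{lemma}\label{lem:bijection}
Every stable set of $G$ is obtained exactly once by choosing a matching $M$ of $F$, choosing for each piece $C$ a stable set of $G[C]$ of type $J_C(M)$, and taking the union. Every set obtained in this way is stable.
\end{lemma}
\begin{proof}
The members of $\KK$ are cliques, and every edge of $G$ between different pieces lies within one of them. So $S\subseteq V$ is stable if and only if the sets $S\cap C$ are stable and have pairwise disjoint types. For $C\ne C'$, the edges $e(C,J)$ and $e(C',J')$ meet if and only if $J\cap J'\ne\emptyset$. Hence $M\mapsto(J_C(M))_C$ is a bijection from the matchings of $F$ to the systems of pairwise disjoint sets $J_C\subseteq\KK_C$.
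\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\alpha(C,J)$ be the maximum weight of a stable set of $G[C]$ of type $J$, or $-\infty$ if there is none. Note that $\alpha(C,\emptyset)\ge0$. Give $e(C,J)$ the weight $\alpha(C,J)-\alpha(C,\emptyset)$. By Lemma~\ref{lem:bijection}, the heaviest stable set arising from a matching $M$ has weight
\begin{align}\label{eq:weight}
\sum_C\alpha(C,J_C(M))=\sum_C\alpha(C,\emptyset)+\sum_{e(C,J)\in M}\big(\alpha(C,J)-\alpha(C,\emptyset)\big).
\end{align}
This is greatest when $M$ has maximum weight. We may discard the edges of negative weight and keep only a heaviest edge from each set of parallel edges. What remains is a simple graph with weights in $\{0,\dots,w(V)\}$. By Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:piece}, both its construction and the recovery of a stable set from $M$ are in $\NC$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

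Apply Theorem~\ref{thm:reduction}. If the weights of $G$ are small, then those of $F$ are bounded by a polynomial in $n$. Add a vertex to $F$ if its order is odd, and add all missing edges with weight zero. A maximum weight perfect matching of the resulting graph gives a maximum weight matching of $F$. With such weights it can be found in $\RNC$ by~\cite{MVV87} and in quasi-$\NC$ by~\cite{SvTa17}. This proves the first assertion.

The same reduction shows that an $\NC$ algorithm for matchings gives one for stable sets in claw-free graphs. For the converse, take the line graph.
\qed

\medskip
We remark that the first sum on the right of~\eqref{eq:weight} is non-negative, so the reduction preserves approximation ratios. With the matching algorithm of Hougardy and Vinkemeier~\cite{HoVi06}, it therefore gives for each fixed $\eps>0$ a deterministic $\NC$ algorithm that finds, in a claw-free graph, a stable set of at least $1-\eps$ times the maximum weight.

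\section{Fork-free graphs to claw-free graphs}\label{sec:fork}

To prove Theorem~\ref{thm:fork} we need some facts about modular decomposition.

A \emph{module} of $G$ is a non-empty set $X\subseteq V$ such that each vertex outside $X$ is adjacent to all of $X$ or to none of it. It is \emph{strong} if every module that meets it either contains it or is contained in it. A graph on at least four vertices is \emph{prime} if its only modules are $V$ and the singletons.

By a theorem of Gallai~\cite{Gal67}, a strong module $X$ with $|X|\ge2$ is partitioned by the maximal strong modules $X_1,\dots,X_k$ properly contained in it. Moreover, the \emph{quotient} of $X$, which is the graph induced by one vertex from each $X_i$, is complete, edgeless or prime. The strong modules of a graph can be found in $\NC$~\cite{Dah95}.

\begin{theorem}[Lozin and Milani\v{c}~\cite{LoMi08}]\label{thm:LM}
If $G$ is a prime fork-free graph and $v$ is a vertex of $G$, then every prime induced subgraph of $G\setminus N[v]$ is claw-free.
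\end{theorem}

Strong modules may be nested to linear depth, so we cannot simply process them from the inside outwards. We use the usual halving technique instead. Let us say that one problem \emph{reduces} to another if it can be solved in $\NC$ with the help of polylogarithmically many rounds of parallel calls to the other, there being polynomially many calls in all.

\begin{lemma}\label{lem:modular}
Finding a maximum weight stable set of a graph $G$ reduces to the same problem for prime induced subgraphs of $G$, with total weight at most $w(V)$.
\end{lemma}
\begin{proof}
Assume that $n\ge2$. Let $X$ be a minimal strong module with $|X|>n/2$, and let $X_1,\dots,X_k$ be as above. The stable sets of $G$ are described, without repetition, by two rules.
\begin{enumerate}
\item\label{rule1} A stable set of $G$ is either a stable set of $G\setminus X$, or the union of a non-empty stable set of $G[X]$ and a stable set of $G\setminus N[X]$.
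\item\label{rule2} A stable set of $G[X]$ is given by a stable set of the quotient of $X$ together with a non-empty stable set of $G[X_i]$ for each $X_i$ that it selects.
\end{enumerate}
Solve the problem recursively, and simultaneously, for $G\setminus X$, for $G\setminus N[X]$ and for all the $G[X_i]$. Then solve it for the quotient, giving the vertex from $X_i$ the optimum of $G[X_i]$ as its weight. This is trivial for a complete or edgeless quotient and takes one call for a prime one. The two rules now give an optimal set for $G$.

Each recursive instance has at most $n/2$ vertices, and together they have at most $2n$. So the recursion has depth at most $\log_2n$, and each level has at most $n^2$ vertices in total.
\end{proof}

\begin{lemma}\label{lem:fork}
Finding a maximum weight stable set of a fork-free graph $G$ reduces to the same problem for claw-free induced subgraphs of $G$, with total weight at most $w(V)$.
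\end{lemma}
\begin{proof}
By Lemma~\ref{lem:modular} it is enough to treat a prime fork-free graph $G$, say with vertices $v_1,\dots,v_n$. Here we use a third rule.
\begin{enumerate}\setcounter{enumi}{2}
\item\label{rule3} A non-empty stable set of $G$ consists of its first vertex $v_i$ and a stable set of $G_i=G\setminus(N[v_i]\cup\{v_1,\dots,v_{i-1}\})$.
\end{enumerate}
Apply Lemma~\ref{lem:modular} to all the $G_i$ in parallel. By Theorem~\ref{thm:LM}, the prime graphs that arise are claw-free.
\end{proof}

Theorem~\ref{thm:fork} follows from Lemma~\ref{lem:fork} and Theorem~\ref{thm:main}. In the randomised case we make $O(\log n)$ independent attempts at each call and keep the best answer, so that with probability at least $1/2$ all calls succeed.

\section{Graphs without odd holes}\label{sec:oddhole}

This section is devoted to Theorem~\ref{thm:oddhole}. We use the fact that, for small weights, a maximum weight matching of a bipartite graph can be found in $\NC$~\cite{CGGRT26}. (For the passage from optimal values to optimal matchings, see also~\cite{GoGr17}.) We first extend this slightly.

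\begin{lemma}\label{lem:lineperfect}
For small weights, a maximum weight matching of a graph $F$ with no odd cycle of length at least five can be found in $\NC$.
\end{lemma}
\begin{proof}
By results of Trotter~\cite{Tro77} and Maffray~\cite{Maf92}, every block of such a graph is bipartite, $K_4$, or $K_{1,1,k}$ for some $k$. In particular, a non-bipartite block has no matching of three edges.

We treat components separately, so let $F$ be connected with $m\ge2$ edges. In the tree of blocks and cutvertices of $F$, weight each block by its number of edges and take a centroid $B$. Thus $B$ is a block or a single vertex, the vertex set $D$ of each component of $F\setminus V(B)$ has a unique neighbour $v_D$ in $B$, and $F[D\cup\{v_D\}]$ has at most $m/2$ edges.

Recursively and simultaneously find maximum weight matchings of all the graphs $F[D\cup\{v_D\}]$ and $F[D]$. Replace each $D$ by a pendant edge at $v_D$ whose weight is the difference of these two optima. An optimal matching of the resulting graph gives one of $F$. If $B$ is bipartite, then so is the resulting graph. Otherwise try every matching of $B$, and extend it by a heaviest pendant edge at each uncovered vertex that has one.

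The recursion has depth $O(\log m)$, and the total number of edges at most doubles from one level to the next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oddhole}]
By Lemma~\ref{lem:fork} we may assume that $G$ is claw-free with no odd hole. We keep the notation of Section~\ref{sec:reduction}, but replace the pieces by different gadgets. For $J\subseteq\KK_C$ put
\begin{align*}
g(C,J)=\max_{J'\subseteq J}\alpha(C,J')-\alpha(C,\emptyset).
\end{align*}
By Lemma~\ref{lem:bijection}, our task is to choose pairwise disjoint sets $J_C\subseteq\KK_C$ so as to maximise $\sum_Cg(C,J_C)$.

We build a multigraph $F'$, starting from the vertex set $\KK$. Every pendant edge below leads to a new vertex of its own. If $\KK_C=\{K\}$, add a pendant edge of weight $g(C,\{K\})$ at $K$. If $\KK_C=\{K,K'\}$, write $a=g(C,\{K\})$, $b=g(C,\{K'\})$ and $c=g(C,\{K,K'\})$, so that $0\le a,b\le c$, and proceed as follows.
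\begin{itemize}
\item If $c=a+b$, add a pendant edge of weight $a$ at $K$ and one of weight $b$ at $K'$.
\item If $c>a+b$, add the same two pendant edges and an edge $KK'$ of weight $c$.
\item If $c<a+b$, add a new vertex $d$, an edge $Kd$ of weight $a$, an edge $K'd$ of weight $b$, and a pendant edge of weight $c-b$ at $K$.
\end{itemize}
In every case and for every $J\subseteq\KK_C$, the heaviest matching of the gadget that covers no vertex of $\KK_C\setminus J$ has weight $g(C,J)$. So it suffices to find a maximum weight matching of $F'$. Of parallel edges we need keep only a heaviest one. By Lemma~\ref{lem:lineperfect}, it remains to show that $F'$ has no odd cycle of length at least five.

When $\KK_C=\{K,K'\}$, a \emph{rung} of $C$ is an induced path of $G[C]$ whose first vertex is its only vertex in $K$ and whose last vertex is its only vertex in $K'$. It may have just one vertex.

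\begin{claim}\label{clm:rung}
If $c>a+b$, then $C$ has a rung with an odd number of vertices. If $c<a+b$, then $C$ has a rung with an even number of vertices.
\end{claim}
\begin{proof}
Recall that if $S$ and $S'$ are stable and $D$ is the vertex set of a component of $G[S\triangle S']$, then $S\triangle D$ and $S'\triangle D$ are stable, with the same total weight as $S$ and $S'$.

Suppose that $c>a+b$. Then $c$ is attained by a stable set $S\subseteq C$ of type $\{K,K'\}$. Let $u$ and $u'$ be its vertices in $K$ and $K'$, possibly equal. Let $S'\subseteq C$ be a heaviest stable set of type $\emptyset$. If $u$ and $u'$ were in different components of $G[S\triangle S']$, then exchanging on the component of $u$ would give stable sets of types $\{K'\}$ and $\{K\}$. This would imply $a+b\ge c$. So there is a shortest path from $u$ to $u'$ in $G[S\triangle S']$. It is a rung, and it alternates between $S$ and $S'$ with both ends in $S$.

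Suppose that $c<a+b$. Then $a,b>0$, so $a$ and $b$ are attained by stable sets $S,S'\subseteq C$ of types $\{K\}$ and $\{K'\}$. Let $u\in S\cap K$ and $u'\in S'\cap K'$. If these were in different components of $G[S\triangle S']$, then the same exchange would give stable sets of types $\emptyset$ and $\{K,K'\}$. This would imply $c\ge a+b$. So again a shortest path from $u$ to $u'$ is a rung, now with one end in $S$ and the other in $S'$.
\end{proof}

Suppose that $F'$ has a cycle of odd length $\ell\ge5$. It passes in order through distinct members $K_1,\dots,K_t$ of $\KK$, where $t\ge3$. It goes from $K_i$ to $K_{i+1}$ (indices modulo $t$) along one or two edges of the gadget of a piece $C_i$ with $\KK_{C_i}=\{K_i,K_{i+1}\}$. These pieces are distinct. By Claim~\ref{clm:rung}, each $C_i$ has a rung $R_i$ whose number of vertices is odd if one edge is used and even if two are used.

An edge of $G$ between two different rungs lies in a member of $\KK$ that meets both of their pieces. So the only such edges are those joining the ends of $R_{i-1}$ and $R_i$ in $K_i$, and these are all present. The rungs therefore induce a cycle of $G$. Its length is at least $\ell$ and has the parity of $\ell$, so it is an odd hole, a contradiction.
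\end{proof}

\section{Stable sets of prescribed weight}\label{sec:exact}

It remains to prove Theorem~\ref{thm:exact}. A piece can no longer be summarised by its heaviest stable sets, so we work with generating functions.

Suppose that each $x_v\in\mathbb Z[y]$ has constant term zero. A \emph{signed enumerator} of $G$ is any polynomial of the form $\sum_S\eps_Sx^S$, where $S$ runs over all stable sets of $G$ and each $\eps_S$ is $1$ or $-1$. Its constant term is the contribution of the empty set.

\begin{lemma}\label{lem:signed}
A signed enumerator of a fork-free graph $G$ can be computed in $\NC$.
\end{lemma}
\begin{proof}
First let $G$ be claw-free, and take the multigraph $F$ of Lemma~\ref{lem:bijection}. Add an isolated vertex if its order is odd, and order its vertices. Let $D$ be the sum of the degrees of the non-zero $x_v$, and work in the ring $\mathbb Z[y]/(y^{D+1})$. Each $Z(C,\emptyset)$ has constant term $1$, so it has the inverse $\sum_{k=0}^D(1-Z(C,\emptyset))^k$. Give $e(C,J)$ the value $Z(C,J)/Z(C,\emptyset)$. By Lemma~\ref{lem:piece} these values can be computed in $\NC$.

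Define skew-symmetric matrices $A$ and $B$ indexed by $V(F)$. For $u<v$, let $A_{uv}$ be the sum of the values of the edges joining $u$ and $v$, and let $B_{uv}=1$. Every principal submatrix of $B$ of even order has Pfaffian $1$, by expansion along the first row and induction. The formula for the Pfaffian of a sum, cf.~\cite{Ste90}, thus gives
\begin{align*}
\Pf(A+B)=\sum_{U}\pm\Pf(A_U)\Pf(B_{V(F)\setminus U})
=\sum_{M}\pm\prod_{e(C,J)\in M}\frac{Z(C,J)}{Z(C,\emptyset)}.
\end{align*}
Here $U$ runs over the subsets of $V(F)$ of even size, the subscripts denote principal submatrices, and $M$ runs over all matchings of $F$. Consequently
\begin{align*}
\Pf(A+B)\cdot\prod_CZ(C,\emptyset)=\sum_M\pm\prod_CZ(C,J_C(M)).
\end{align*}
By Lemma~\ref{lem:bijection} the right-hand side is a signed enumerator of $G$. It has degree at most $D$, so it is determined by its residue. The left-hand side can be computed in $\NC$, since the Pfaffian has uniform division-free arithmetic circuits of polynomial size and degree and of polylogarithmic depth~\cite{MSV04}.

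For fork-free $G$ we run the recursion of Lemmas~\ref{lem:modular} and~\ref{lem:fork} with polynomials in place of weights. Rules~\ref{rule1}--\ref{rule3} produce each stable set exactly once, so they turn signed enumerators into signed enumerators. To be precise, alternatives are added, independent choices are multiplied, and non-emptiness is imposed by deleting the constant term. In rule~\ref{rule2}, the polynomial attached to the vertex from $X_i$ is a signed enumerator of $G[X_i]$ without its constant term. Every polynomial passed between calls is a signed sum of terms $x^S$ over distinct subsets $S$ of $V$, and so has polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We follow the method of~\cite{MVV87}. Choose $r(v)\in\{1,\dots,2n\}$ independently and uniformly for each $v\in V$. Suppose that some stable set has weight $W$. By the isolation lemma~\cite{MVV87}, with probability at least $1/2$ exactly one such set $S^*$ minimises $r(S^*)$. Assume that this happens.

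Put $m=2n^2+1$ and $x_v=y^{mw(v)+r(v)}$. By Lemma~\ref{lem:signed}, compute signed enumerators of $G$ and of all the graphs $G\setminus\{v\}$. As $r(S)<m$ for every $S$, the exponents in $[mW,m(W+1))$ arise precisely from stable sets of weight $W$. Hence $k=mW+r(S^*)$ is the least exponent in this range that has a non-zero coefficient for $G$.

No stable set other than $S^*$ has exponent $k$. So the coefficient of $y^k$ for $G\setminus\{v\}$ is zero if $v\in S^*$, and is $\pm1$ otherwise. This identifies $S^*$. We check that the set found is stable and has weight $W$ before returning it, so a wrong set is never returned.
\end{proof}

\end{document}
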